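\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Additive bases in rank 2 via reduced sequences]
{Additive bases of abelian groups of rank 2 via reduced sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence over a finite abelian group $G$ is regular if each proper subgroup $H$ contains fewer than $|H|$ of its
terms, and $\mathsf c_0(G)$ is the least length from which on the nonempty subsequence sums of every regular
sequence cover $G$. Let $G=C_{n_1}\oplus C_{n_2}$ with $n_1\mid n_2$, and let $p$ be the least prime factor of
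$|G|$. Gao, Li, Qu and Wang proved that $\mathsf c_0(G)=|G|/p+p-2$ when $p\geq 3$, $n_1\geq 2p$ and
$|G|\geq 72p^6$. We give a short proof of their theorem, under a weaker condition on $|G|$. It consists of one
greedy deletion argument and one count of cosets, and it uses no addition theorem.
\end{abstract}


\maketitle

\section{Introduction and main results}

In what follows, $G$ is a nontrivial finite abelian group in additive notation, $n=|G|$, and $p$ is the least prime
factor of $n$. A sequence $S$ over $G$ is an {\sl additive basis} of $G$ if the sums of its nonempty subsequences
cover $G$. It is {\sl regular} if each proper subgroup $H$ of $G$ contains at most $|H|-1$ of its terms. The
invariant $\mathsf c_0(G)$ is the least $t$ for which all regular sequences with $t$ or more terms are additive
bases. Its study began with a question of Olson, which Peng \cite{Peng} answered for elementary abelian groups.
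Gao, Han, Qian, Qu and Zhang \cite{GHQQZ} conjectured a value for $\mathsf c_0(G)$, and this value is $n/p+p-2$
unless $G$ is cyclic or of the form $C_p\oplus C_{pk}$. The invariant has been determined for
\begin{enumerate}
\item cyclic groups and groups of even order \cite{GHQQZ};
\item $p$-groups \cite{Peng,GHQQZ,QH};
\item all but finitely many groups of rank at least $3$ \cite{GHQQZ,GQZ};
\item $C_3\oplus C_{3q}$ with $q$ prime \cite{QL}.
\end{enumerate}
Recent upper bounds for $C_q\oplus C_{qk}$ with $q$ prime can be found in \cite{Yang}.

Gao, Li, Qu and Wang \cite[Theorem 1.1]{GLQW} established the conjecture for $C_{n_1}\oplus C_{n_2}$ with
$n_1\mid n_2$, $p\geq 3$, $n_1\geq 2p$ and $n\geq 72p^6$. Their proof, the only one we know of, factors the sequence
into blocks of several kinds in a series of cases. It relies on Kneser's theorem, the Davenport constant in rank
$2$, and a quadratic lower bound for the number of subset sums of a zero-sum free set. We prove the following
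statement without these tools. It contains their theorem, because $72p^6\geq 216p^5$ for $p\geq 3$.

\begin{theorem}\label{mainthm}
Let $G=C_{n_1}\oplus C_{n_2}$ with $n_1\mid n_2$, and let $p$ be the least prime factor of $|G|$. If $n_1\geq 2p$
and $|G|\geq 200p^5$, then $\mathsf c_0(G)=|G|/p+p-2$.
\end{theorem}

Call a sequence {\sl reduced} if deleting any one term shrinks its set of subsequence sums. A long regular sequence
that is not reduced is easily seen to be an additive basis, so it is enough to show that reduced sequences have
fewer than $n/p$ terms. We delete terms one at a time. As long as the remaining terms generate $G$, nearly every
deletion can be chosen to destroy at least $2p$ sums. The same argument, with $2$ in place of $2p$, then bounds what
is left.

Several ingredients are borrowed. Reduced sequences were introduced by Letzter and Morrison \cite{LM}. Yang and Lei
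\cite{YL} used Peng's work on additive bases to find their maximal length over $C_p\oplus C_p$, and we argue in the
opposite direction. The function $\lambda_B$ and the inequality \eqref{delete} below belong to the method of
Erd\H{o}s and Heilbronn \cite{EH} and Olson \cite{Olson}. Deleting greedily until the rest generates a proper
subgroup is the device of resolving sequences, which Gao and Hamidoune \cite{GH} used for sets. The aim of gaining
$2p$ sums per term, and the choice of two terms that enlarge a cyclic subgroup sufficiently, appear in \cite{GLQW}.
What we add is Lemma~\ref{shift}, which treats all terms alike whatever their multiplicities, and the resulting
recursion in Lemma~\ref{recursion}. Everything that is used is proved below.

\section{Notations and Preliminaries}

Sequences are finite and unordered, and may have repeated terms. We write $S=g_1\bm\cdot\ldots\bm\cdot g_\ell$, with
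length $|S|=\ell$ and set of terms $\supp(S)$. If $T$ is a subsequence of $S$, then $S\bm\cdot T^{[-1]}$ is what
remains of $S$ after deleting $T$. Let $\Sigma(S)$ be the set of sums of nonempty subsequences of $S$, and let
$\Sigma_0(S)=\Sigma(S)\cup\{0\}$. Thus $\Sigma_0(S\bm\cdot T)=\Sigma_0(S)+\Sigma_0(T)$.

For $B\subseteq G$ and $h\in G$, put
\[
\st(B)=\{g\in G: B+g=B\}\quad\text{and}\quad \lambda_B(h)=|(B+h)\setminus B|.
\]
Let $h$ be a term of $S$, and let $B=\Sigma_0(S)$ and $B'=\Sigma_0(S\bm\cdot h^{[-1]})$. Since $B'+h\subseteq B$,
every $y\in (B+h)\setminus B$ satisfies $y-h\in B\setminus B'$. Hence
\begin{equation}\label{delete}
|\Sigma_0(S)|-|\Sigma_0(S\bm\cdot h^{[-1]})|\geq \lambda_{\Sigma_0(S)}(h).
\end{equation}

The sequence $S$ is {\it reduced} if $\Sigma_0(S\bm\cdot h^{[-1]})\neq\Sigma_0(S)$ for every term $h$ of $S$. A
subsequence $T$ of a reduced sequence $S$ is reduced: otherwise add $\Sigma_0(S\bm\cdot T^{[-1]})$ to both sides of
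an equality $\Sigma_0(T\bm\cdot h^{[-1]})=\Sigma_0(T)$. Deleting terms one by one, we see that
$|\Sigma_0(S)|>|S|$ for every reduced $S$. For a subgroup $H$ of $G$, let $\rho(H)$ be the maximal length of a
reduced sequence over $H$. Then
\begin{equation}\label{trivial}
\rho(H)<|H|.
\end{equation}

The lower bound in Theorem~\ref{mainthm} is known (see \cite{GQZ}).

\begin{lemma}\label{lowerbound}
$\mathsf c_0(G)\geq n/p+p-2$.
\end{lemma}

\begin{proof}
Take a subgroup $H$ of index $p$ and $x\notin H$. Let $S$ consist of the nonzero elements of $H$ and $p-2$ copies
of $x$. Then $|S|=n/p+p-3$, and $\Sigma(S)$ misses the coset $-x+H$. A subgroup $K$ with $x\notin K$ contains
$|K\cap H|-1$ terms of $S$. A subgroup $K$ with $x\in K$ contains $|K\cap H|+p-3<p|K\cap H|=|K|$ terms. So $S$ is
regular.
\end{proof}

The next lemma is a variant of the stabilizer argument in \cite[Lemma 2.3]{GHQQZ}.

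\begin{lemma}\label{basis}
Let $S$ be a regular sequence over $G$ with $|S|\geq n/p+p-2$. If $S$ is not reduced, then $\Sigma(S)=G$.
\end{lemma}

\begin{proof}
Let $B=\Sigma_0(S)$ and $H=\st(B)$, and take a term $g$ with $\Sigma_0(S\bm\cdot g^{[-1]})=B$. Then
$B+g\subseteq B$, so $g\in H$. Also $g\neq 0$, since $S$ is regular.

Suppose that $H\neq G$, so that $p\leq |H|\leq n/p$. Let $x_1,\ldots,x_k$ be the terms of $S$ outside $H$, and put
$A_i=H+\Sigma_0(x_1\bm\cdot\ldots\bm\cdot x_i)$. Then $H=A_0\subseteq\cdots\subseteq A_k=B$, and each $A_i$ is a
union of $H$-cosets. If $A_i=A_{i-1}$, then $x_i$ stabilizes $A_{i-1}$, and hence also
$B=A_{i-1}+\Sigma_0(x_i\bm\cdot\ldots\bm\cdot x_k)$, although $x_i\notin H$. So all the inclusions are strict. By
regularity $k\geq |S|-|H|+1$, and therefore
\[
|B|\geq (k+1)|H|\geq \Big(\frac np+p-|H|\Big)|H|=n+(|H|-p)\Big(\frac np-|H|\Big)\geq n.
\]
This forces $H=G$, a contradiction.

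Thus $H=G$ and $B=G$. Finally, $-g\in\Sigma_0(S\bm\cdot g^{[-1]})$ gives $0\in\Sigma(S)$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

In the following two lemmas, $G=C_{n_1}\oplus C_{n_2}$, $r$ is an integer with $2\leq r\leq p^2$, and $H$ is a
subgroup of $G$ such that {\it every cyclic subgroup of $H$ has index at least $r$ in $H$}.

\begin{lemma}\label{shift}
Let $R$ be a generating set of $H$ that contains an element $g$ with $\ord(g)\geq 3r$. If $B\subseteq H$ and
$\lambda_B(h)<r$ for all $h\in R$, then $|B|<2r^2$ or $|H\setminus B|<2r^2$.
\end{lemma}

\begin{proof}
Let $K=\langle g\rangle$ and $\beta(x)=|B\cap(x+K)|$ for $x\in H$. Call the coset $x+K$ {\it empty} if
$\beta(x)=0$, {\it full} if $\beta(x)=|K|$, and {\it mixed} otherwise. Each mixed coset meets $(B+g)\setminus B$,
so there are fewer than $r$ mixed cosets. We claim that
\begin{equation}\label{variation}
|\beta(x)-\beta(x+y)|<r\qquad\text{for all } x\in H,\ h\in R \text{ and } y\in\langle h\rangle .
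\end{equation}
Indeed, let $k\geq 0$ be minimal with $y\in kh+K$. The cosets $x+ih+K$ with $1\leq i\leq k$ are distinct, and the
$i$th one contains at least $\beta(x+(i-1)h)-\beta(x+ih)$ elements of $(B+h)\setminus B$. Summing over $i$ gives
$\beta(x)-\beta(x+y)\leq\lambda_B(h)<r$. Replacing $(x,y)$ by $(x+y,-y)$ completes the proof of \eqref{variation}.

Choose $h_1\in R\setminus K$. Choose $h_2\in R\setminus\langle g,h_1\rangle$ if this is possible, and otherwise let
$h_2=h_1$. The subgroup $L=\langle g,h_1,h_2\rangle$ satisfies $|L/K|\geq p^2$ or $L=H$, and so $|L/K|\geq r$.
Hence every $L$-coset $X$ in $H$ contains a $K$-coset that is full or empty. By \eqref{variation}, two values of
$\beta$ on $X$ differ by less than $2r$, and two values on $X\cup(X+h)$, where $h\in R$, differ by less than
$3r\leq|K|$. So if $X$ contains a full coset, then $X+h$ contains no empty coset and must contain a full one. As $R$
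generates $H$, it follows that $H$ cannot contain both a full and an empty coset.

If no coset is full, then every $L$-coset contains an empty one, and so $\beta<2r$ everywhere. Since $B$ lies in
the union of the mixed cosets, $|B|<2r^2$. If no coset is empty, then likewise $|K|-\beta<2r$ everywhere, and
$|H\setminus B|<2r^2$.
\end{proof}

\begin{lemma}\label{recursion}
There is a proper subgroup $H'$ of $H$ such that
\[
r\rho(H)\leq |H|+(r-2)\rho(H')+11r^4 .
\]
\end{lemma}

\begin{proof}
Let $S$ be a reduced sequence over $H$ of length $\rho(H)$. The subgroup $\{x\in G: dx=0\}$ has order at most
$d^2$. So, by \eqref{trivial}, at most $\sum_{d<3r}d^2<9r^3$ terms of $S$ have order less than $3r$. Discard these
terms and call the rest $T_0$.

Given $T_i$, put $B_i=\Sigma_0(T_i)$. As long as $\supp(T_i)$ generates $H$, obtain $T_{i+1}$ from $T_i$ by deleting
a term $h$ for which $\lambda_{B_i}(h)$ is largest. The process ends with a reduced sequence $U=T_m$ whose terms
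generate a proper subgroup $H'$ of $H$. We show that
\begin{equation}\label{count}
|H|\geq rm-4r^3+2|U|.
\end{equation}
For $m=0$ this follows from $|H|\geq 2|H'|>2|U|$, so let $m\geq 1$. The last term deleted lies outside $H'$, whence
\[
|B_{m-1}|=2|B_m|>2|U|.
\]
For $0\leq i\leq m-2$, Lemma~\ref{shift} with $R=\supp(T_i)$ and \eqref{delete} give
\[
|B_i|-|B_{i+1}|\geq r,\qquad\text{unless } |B_i|<2r^2 \text{ or } |B_i|>|H|-2r^2 .
\]
The $T_i$ are reduced, so the numbers $|B_i|$ decrease strictly, and there are at most $4r^2-1$ exceptional
indices. Thus $|H|\geq|B_0|\geq r\big((m-1)-(4r^2-1)\big)+2|U|$, which is \eqref{count}.

Since $\rho(H)\leq m+|U|+9r^3$, we obtain
\[
r\rho(H)\leq |H|+(r-2)|U|+4r^3+9r^4 .
\]
The lemma follows, as $|U|\leq\rho(H')$ and $4r^3\leq 2r^4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainthm}]
By Lemmas~\ref{lowerbound} and~\ref{basis}, it is enough to show that $\rho(G)<n/p$.

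Let $H$ be a proper subgroup of $G$. If $H$ is cyclic, then $\rho(H)<|H|\leq n/n_1\leq n/(2p)$. If $H$ is not
cyclic, then Lemma~\ref{recursion} with $r=2$ gives $2\rho(H)\leq |H|+176\leq n/p+176$. In both cases
\[
\rho(H)\leq \frac{n}{2p}+88 .
\]
Every cyclic subgroup of $G$ has index at least $n_1\geq 2p$, and $2p\leq p^2$. So Lemma~\ref{recursion} applies to
$G$ with $r=2p$, and
\begin{align*}
2p\,\rho(G)&\leq n+(2p-2)\Big(\frac{n}{2p}+88\Big)+176p^4\\
&=2n-\frac np+176(p^4+p-1)<2n,
\end{align*}
because $176(p^4+p-1)<200p^4\leq n/p$. Hence $\rho(G)<n/p$.
\end{proof}

A small change in the argument lowers the bound on $|G|$ further.

\begin{remark}
In the proof of Lemma~\ref{recursion}, start from $T_0=S$, and delete as long as $\supp(T_i)$ generates $H$ and
contains an element of order at least $3r$. If $\supp(U)$ does not generate $H$, then \eqref{count} holds as
before. If it does, then $|U|<9r^3$, and the same count gives $|H|\geq rm-4r^3$. Hence
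\[
r\rho(H)\leq |H|+4r^3+\max\{(r-2)\rho(H'),\,9r^4\}
\]
for some proper subgroup $H'$ of $H$. For $r=2$ this is the bound used above, and for $r=2p$ it then yields
\[
2p\,\rho(G)\leq n+32p^3+\max\{n-n/p+176(p-1),\,144p^4\}.
\]
The right side is less than $2n$ when $n>160p^4$, so Theorem~\ref{mainthm} holds in this range. For $p=3$, the
closing remark of \cite{GLQW} states the smaller threshold $3045$, which these estimates do not reach.
\end{remark}

\end{document}
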